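\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\crn}{\mathrm{cr}}
\newcommand{\slz}{\mathrm{SL}_2(\mathbb{Z})}

\title[Crossing Numbers in Genus 2]{A Short Proof of J\"org's Theorem on Crossing Numbers in Genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\leq 12$, J\"org found the least number of crossings among $k$ distinct simple closed curves on a surface of genus 2, and classified the optimal systems. We give a short proof of this theorem, based on a count at the six Weierstrass points and on the planarity of the Farey graph. The argument also gives the minimal crossing numbers of 13, 14 and 15 curves.
\end{abstract}

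\maketitle

\tableofcontents

\section{Introduction}

This article is about placing many simple closed curves on a surface with few crossings. A classical version of the problem asks for large 1-systems, in which no two curves meet more than once. The systoles of a closed hyperbolic surface are an example. Aougab and Gaster showed that the size of a 1-system is at most quadratic in the genus \cite{AG}. In genus 2, Malestein, Rivin and Theran used the hyperelliptic involution to show that the largest 1-systems have 12 curves and come from triangulations of the sphere with six vertices \cite{MRT}.

One can instead prescribe the number $k$ of curves and the genus $g$, and ask for the least total number of crossings, $\crn(k;g)$. Hubard and Parlier proved a general lower bound \cite{HP}. Baader, J\"org and Parlier found the order of magnitude when $k$ is a power of $g$ \cite{BJP}. Our subject is the following exact result.

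\begin{thm}[J\"org \cite{J}]\label{thm:main}
For $4\leq k\leq 12$, the number $\crn(k;2)$ is given by
\[
\begin{array}{c|ccccccccc}
k&4&5&6&7&8&9&10&11&12\\ \hline
\crn(k;2)&1&2&4&6&10&14&21&28&36
\end{array}
\]
and any two minimal systems of $k$ curves differ by a homeomorphism of the surface and isotopies of the curves. Every minimal system of $k\leq 11$ curves contains a minimal system of $k-1$ curves, whereas the minimal system of 12 curves contains no minimal system of 11 curves.
\end{thm}

The proof in \cite{J} treats the ranges $k\leq 7$, $k=8,9$, $k=10,11$ and $k=12$ in turn. It uses Tur\'an's theorem, several estimates for systems without three disjoint curves, an enumeration of weighted intersection graphs on the torus, and the classification of maximal 1-systems from \cite{MRT}. We need none of these. Our proof is one induction with the same three cases for every $k$, and it yields the values and the uniqueness together. The main observation is that $k$ non-separating geodesics already cross at least $k(k-3)/3$ times at the Weierstrass points. This exceeds the value in the table for $k\leq 11$ and equals it for $k=12$, which explains why the optimal system changes shape there.

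Several ingredients are borrowed. The optimal systems are those of \cite{J}, and Lemma~\ref{lem:remove}, which we prove in full, is a variant of \cite[Lemma~5.5]{J} with the same argument. The passage from curves to graphs on the sphere, including the octahedral example, is taken from \cite{MRT} and rests on a theorem of Haas and Susskind \cite{HS}. Sorting slopes modulo a prime is an idea of Agol \cite[Lemma~8.2]{A}.

Non-separating curves are treated in Section~\ref{sec:weierstrass} and curves in a one-holed torus in Section~\ref{sec:genus1}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:genus2}. Section~\ref{sec:outlook}, which is not needed for the theorem, continues the table up to $k=15$.

\section{Systems of curves}\label{sec:systems}

Let $\Sigma$ be the closed orientable surface of genus 2. A \emph{curve} is an isotopy class of non-contractible simple closed curves, and a \emph{system} is a finite set of curves. The \emph{crossing number} of a system $\Gamma$ is
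\[
\crn(\Gamma)=\sum_{\{\alpha,\beta\}\subset\Gamma} i(\alpha,\beta),
\]
where $i$ is the geometric intersection number. We write $\crn(k)=\crn(k;2)$ for its minimum over systems of $k$ curves, and call a system \emph{minimal} if it attains this minimum. Two systems are \emph{equivalent} if a homeomorphism of $\Sigma$ carries one to the other.

We fix a hyperbolic metric on $\Sigma$ and represent curves by their geodesics. Distinct curves $\alpha,\beta$ then form no bigon and meet in exactly $i(\alpha,\beta)$ points \cite[Chapter~1]{FM}.

\section{Counting at the Weierstrass points}\label{sec:weierstrass}

The hyperelliptic involution $J$ is an isometry of $\Sigma$ with six fixed points, the Weierstrass points. The quotient map is a double cover of the sphere, branched over six \emph{marked points}. By \cite{HS} (see also \cite[Section~2.1]{MRT}), every non-separating simple closed geodesic is invariant under $J$ and passes through exactly two Weierstrass points. It is therefore the preimage of a simple arc joining two distinct marked points. Distinct curves give non-isotopic arcs, because isotopies of arcs lift.

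Conversely, the preimage of such an arc is a simple closed curve. Two preimages cross once for each common endpoint of the arcs, and twice for each interior crossing. Given two arcs with different pairs of endpoints, some third arc shares exactly one endpoint with the first and none with the second. Intersection numbers modulo 2 then show that the two preimages are non-separating and non-isotopic.

In particular, the twelve edges of an octahedron with vertices at the marked points lift to a system $\Omega$ of 12 non-separating curves, with $\crn(\Omega)\leq 6\binom42=36$.

\begin{prop}\label{prop:nonsep}
Any system $\Gamma$ of $k$ non-separating curves satisfies
\[\crn(\Gamma)\geq \frac{k(k-3)}{3}.\]
Moreover, if $k=12$ and $\crn(\Gamma)=36$, then $\Gamma$ is equivalent to $\Omega$.
\end{prop}

\begin{proof}
Let $d_w$ be the number of curves of $\Gamma$ through the Weierstrass point $w$. Then $\sum_w d_w=2k$, so by convexity
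\[
\crn(\Gamma)\geq\sum_w\binom{d_w}{2}\geq 6\cdot\frac12\cdot\frac k3\Bigl(\frac k3-1\Bigr)=\frac{k(k-3)}{3}.
\]

Suppose that equality holds and $k=12$. Then every $d_w$ equals 4, and the curves meet only at Weierstrass points, so their arcs have disjoint interiors. Any family of non-isotopic arcs with disjoint interiors extends to a triangulation with the marked points as vertices, and such a triangulation has 12 edges by Euler's formula (see \cite[Section~2]{FST}). Our twelve arcs thus form a triangulation, without loops, in which every vertex has degree 4.

To identify it, we use the standard device of giving each face the metric of an octant of the unit sphere. The angles at each vertex add up to $2\pi$. We obtain a closed simply connected surface of constant curvature 1, that is, the unit sphere, tiled edge to edge by octants. Neighbouring tiles are mirror images, so the triangulation is the octahedron.

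Hence a homeomorphism of the sphere, permuting the marked points, takes the arcs of $\Gamma$ to those of $\Omega$. It lifts to $\Sigma$, since a double cover of the sphere is determined by its branch points.
\end{proof}

\section{Genus 1}\label{sec:genus1}

A separating curve cuts $\Sigma$ into two one-holed tori. Let $T$ be one of them. We recall its classical description (see \cite{M} and \cite[Chapter~2]{FM}). The curves in the interior of $T$ correspond bijectively, through their homology classes $\pm(p,q)$, to the \emph{slopes} $p/q\in\mathbb{Q}\cup\{\infty\}$, and
\[i(p/q,\,r/s)=|ps-qr|\]
for fractions in lowest terms. Every element of $\slz$ is induced by a homeomorphism of $T$ that fixes $\partial T$ pointwise.

(The hole plays no role for the following reason. Cutting $T$ along a curve $\alpha$ leaves a pair of pants. It contains no new curve, and it cannot contain two disjoint essential arcs, one returning to each copy of $\alpha$. So any other curve crosses $\alpha$, and always with the same sign.)

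Let the \emph{fan} $F_a$ consist of the first $a$ slopes of the sequence $\infty,1,2,3,\dots$. Put $t(0)=t(1)=0$ and
\[t(a)=a^2-3a+3+\max\{a-4,0\}\qquad(a\geq2).\]
The values of $t$ are $0,0,1,3,7,14,23,34,\dots$, and its successive differences $0,1,2,4,7,9,11,\dots$ are strictly increasing. The intersection formula gives $\crn(F_a)=t(a)$ for $a\leq5$.

\begin{lem}\label{lem:torus}
Any set $A$ of $a$ slopes satisfies $\crn(A)\geq t(a)$. Moreover, if equality holds and $a\leq5$, then an element of $\slz$ maps $A$ to $F_a$.
\end{lem}

\begin{proof}
As $\slz$ is transitive on slopes, we may assume $a\geq2$. Regard $A$ as the vertices of a polygon inscribed in the circle $\mathbb{R}\cup\{\infty\}$, and join two slopes by a chord when their intersection number is 1. These are edges of the Farey graph, and no two of them cross. Indeed, $\slz$ moves any chord to $\{0,\infty\}$, and a positive and a negative slope intersect at least twice. So there are at most $2a-3$ chords, with equality only if they form a triangulation of the polygon, sides included.

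The projective line over $\mathbb{F}_3$ has four points, so at least $a-4$ pairs of slopes agree modulo 3. The intersection number of such a pair is a positive multiple of 3. Counting 2 for every pair, one less for each chord and one more for each pair that agrees modulo 3, we obtain
\[\crn(A)\geq 2\binom a2-(2a-3)+\max\{a-4,0\}=t(a).\]

If equality holds, the chords triangulate the polygon. In a triangulated polygon with at most five vertices, some vertex is joined to all the others. Move that vertex to $\infty$. The other slopes become integers, and these are consecutive because the sides of the polygon are chords. A translation now takes $A$ to $F_a$.
\end{proof}

\section{Genus 2}\label{sec:genus2}

\subsection{The candidates}

Fix a separating curve $\delta_0$ with sides $T_1$ and $T_2$. For $1\leq k\leq11$, let $\Delta_k$ consist of $\delta_0$, the fan $F_{\lceil (k-1)/2\rceil}$ in $T_1$ and the fan $F_{\lfloor (k-1)/2\rfloor}$ in $T_2$. Let $\Delta_{12}=\Omega$. We tabulate the upper bounds $c_k=\crn(\Delta_k)$, their increments $e_k=c_k-c_{k-1}$, and the lower bound of Proposition~\ref{prop:nonsep}. For $k\leq3$ we have $c_k=0$.
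\begin{equation}\label{eq:table}
\begin{array}{c|ccccccccc}
k&4&5&6&7&8&9&10&11&12\\ \hline
c_k&1&2&4&6&10&14&21&28&36\\
e_k&1&1&2&2&4&4&7&7&8\\
\lceil k(k-3)/3\rceil&2&4&6&10&14&18&24&30&36
\end{array}
\end{equation}

\subsection{Minimality and uniqueness}

One more estimate is needed, for systems in which a separating curve is crossed.

\begin{lem}\label{lem:remove}
Let $\Gamma$ be a system of $k$ curves containing a separating curve $\delta$, and suppose that exactly $m$ curves of $\Gamma$ cross $\delta$. Then
\[\crn(\Gamma)\geq\crn(k-1)+2m\qquad\text{and}\qquad\crn(\Gamma)\geq\crn(k-m)+m(k-m-1).\]
\end{lem}

\begin{proof}
A curve $\gamma$ that crosses $\delta$ does so at least twice. Removing $\delta$ from $\Gamma$ gives the first inequality.

On each side of $\delta$, the curve $\gamma$ contains an essential arc, which cuts that one-holed torus into an annulus. An annulus contains only one curve. So $\gamma$ misses at most two of the $k-m-1$ curves of $\Gamma$ lying in the interiors of the two tori. Together with its two points on $\delta$, this gives $\gamma$ at least $k-m-1$ crossings with the curves that do not cross $\delta$. Removing the $m$ curves that cross $\delta$ gives the second inequality.
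\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $\crn(k)=c_k=0$ for $k\leq3$. Let $4\leq k\leq12$ and assume by induction that $\crn(j)=c_j$ for all $j<k$. Let $\Gamma$ be a minimal system of $k$ curves, so that $\crn(\Gamma)\leq c_k$. We show that $\Gamma$ is equivalent to $\Delta_k$, which also gives $\crn(k)=c_k$.

\smallskip
\emph{Case 1: $\Gamma$ contains no separating curve.} By Proposition~\ref{prop:nonsep} and \eqref{eq:table}, we have $k=12$ and $\Gamma$ is equivalent to $\Omega$.

\smallskip
\emph{Case 2: $\Gamma$ contains a separating curve crossed by $m\geq1$ curves of $\Gamma$.} The first inequality of Lemma~\ref{lem:remove} gives $2m\leq e_k\leq\min\{8,k-3\}$. Thus $m\leq4$ and $k-m\geq4$. For $5\leq j\leq12$, the table shows that $e_j\leq j-4$, except that $e_{10}$ exceeds this bound by one. The second inequality of the lemma therefore gives
\begin{equation}\label{eq:crossed}
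m(k-m-1)\leq\sum_{j=k-m+1}^{k}e_j\leq 1+m(k-4)-\binom m2 .
\end{equation}
This simplifies to $m(5-m)\leq2$, which is false for $1\leq m\leq4$. So this case does not occur.

\smallskip
\emph{Case 3: $\Gamma$ contains a separating curve crossed by no curve of $\Gamma$.} After a homeomorphism, this curve is $\delta_0$, and $\Gamma$ has $a$ further curves in $T_1$ and $b\leq a$ in $T_2$, where $a+b=k-1$. By Lemma~\ref{lem:torus} and the strict convexity of $t$,
\begin{equation}\label{eq:split}
\crn(\Gamma)\geq t(a)+t(b)\geq t\Bigl(\Bigl\lceil\frac{k-1}{2}\Bigr\rceil\Bigr)+t\Bigl(\Bigl\lfloor\frac{k-1}{2}\Bigr\rfloor\Bigr),
\end{equation}
and the second inequality is strict unless $a-b\leq1$. For $k=12$ the right-hand side is $23+14>c_{12}$, so $k\leq11$. The right-hand side is then $c_k$, and equality holds throughout. Hence $a=\lceil (k-1)/2\rceil\leq5$, and Lemma~\ref{lem:torus} provides homeomorphisms of $T_1$ and $T_2$, fixing $\delta_0$ pointwise, that take the curves on the two sides to $F_a$ and $F_b$. Together they take $\Gamma$ to $\Delta_k$.

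\smallskip
This proves the values and the uniqueness. The assertion about subsystems is trivial for $k\leq3$, and for $4\leq k\leq11$ it follows from $\Delta_{k-1}\subset\Delta_k$. Finally, every minimal system of 11 curves contains a separating curve, and $\Omega$ contains none.
\end{proof}

\section{Outlook}\label{sec:outlook}

The same three cases give three further values, which to our knowledge are new.

\begin{prop}
We have $\crn(13)=46$, $\crn(14)=56$ and $\crn(15)=66$.
\end{prop}

\begin{proof}
For $k=13,14,15$, put $c_k=10k-84$, so that $e_k=10$. Label the vertices of the octahedron $\pm x,\pm y,\pm z$. Join $\pm z$ by an arc across the edge $\{x,y\}$, join $\pm x$ across $\{-y,z\}$, and join $\pm y$ across $\{-x,-z\}$. These three arcs are disjoint, as they run through different faces. Each of them lifts to a new curve that adds at most $8+2$ crossings to $\Omega$. Thus $\crn(k)\leq c_k$.

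Assume inductively that $\crn(j)=c_j$ for $j<k$, and suppose that a system $\Gamma$ of $k$ curves has $\crn(\Gamma)\leq c_k-1$.

In Case~1, the inequality $\binom d2\geq4d-10$, valid for all integers $d$, gives at least $8k-60$ crossings at Weierstrass points. At most 12 of the arcs can have pairwise disjoint interiors, so at least $k-12$ pairs of arcs meet in their interiors. Each such pair contributes two more crossings, and $\crn(\Gamma)\geq c_k$.

In Case~2, we have $2m\leq9$, so again $m\leq4$. There is now a second exception to $e_j\leq j-4$, namely $e_{13}$, which is too large by one. The assumption $\crn(\Gamma)\leq c_k-1$ compensates for it, so the inequality between the outer terms of \eqref{eq:crossed} still holds, and this is impossible.

In Case~3, the right-hand side of \eqref{eq:split} is $46$, $57$ or $68$, respectively, which is at least $c_k$.
\end{proof}

Minimal systems contain a separating curve for $4\leq k\leq11$, while for $12\leq k\leq15$ the minimum is attained without one.

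\begin{ques}
For which $k\geq13$ is there a minimal system of $k$ curves in genus 2 that contains a separating curve?
\end{ques}

\end{document}
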